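\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathsf D}
\newcommand{\pa}{\partial}

\begin{document}
\title[A short proof of smooth quantized blow-up]{A short proof of smooth quantized type II blow-up for the three-dimensional energy-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44 (primary), 35Q55, 35B33}

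\begin{abstract}
T.~Kim proved that, for each integer $L\ge1$, the focusing energy-critical nonlinear Schr\"odinger equation in three dimensions has smooth radial solutions which concentrate one ground state at the scale $(T-t)^{2L}$. We give a shorter proof, working backward from the blow-up time.

We insert a polynomial solution of the one-dimensional free Schr\"odinger equation into the formula for the ground state, and improve the result to an approximate solution of infinite order. One energy inequality, in which the variance controls the two zero modes, then produces an exact solution. The only spectral input is the coercivity estimate of Duyckaerts and Merle. No resolvent estimate, information on embedded eigenvalues, or modulation system is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns radial solutions of
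\begin{equation}\label{eq:NLS}
i\pa_tu+\Delta u+|u|^4u=0,\qquad u(0)=u_0,\qquad x\in\R^3.
\end{equation}
The equation is locally well-posed in $\dot H^1$ \cite{CW}. Its symmetries include time translation, the reversal $u\mapsto\bar u(-t)$, and the maps $u\mapsto[u(t/\lambda^2)]_{\lambda,\gamma}$, where
\[
f_{\lambda,\gamma}(x)\coloneqq\lambda^{-1/2}e^{i\gamma}f(x/\lambda).
\]
These maps preserve the $\dot H^1$ norm. With $r=|x|$, the \emph{ground state}
\[
W(x)\coloneqq(1+r^2/3)^{-1/2}
\]
is a stationary solution. The radial dynamics below and at the energy of $W$ were described by Kenig and Merle \cite{KM} and by Duyckaerts and Merle \cite{DM}.

A blow-up solution is of \emph{type II} if it stays bounded in $\dot H^1$. Ortoleva and Perelman \cite{OP} constructed solutions that concentrate $W$ in infinite time. Schmid \cite{Schmid} constructed finite-time type II solutions of finite regularity, with a continuum of rates. Smooth examples were first obtained by Kim \cite[Theorem~1.1]{Kim}, and our purpose is to give a simpler proof of that result. We put $H^\infty=\bigcap_kH^k$ and $H^{s-}=\bigcap_{s'<s}H^{s'}$.

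\begin{thm}[Smooth quantized blow-up]\label{thm:main}
Let $L\ge1$ be an integer and let $\delta^*>0$. There is an infinite family of data $u_0\in H^\infty_\rad(\R^3)$ whose solutions $u$ of \eqref{eq:NLS} have the following properties.
\begin{enumerate}
\item (Finite-time blow-up) The maximal forward time of existence $T$ is finite.
\item (Description of the blow-up) There are smooth real functions $\lambda>0$ and $\gamma$ on $[0,T)$ with
\[
\sup_{0\le t<T}\|u(t)-W_{\lambda(t),\gamma(t)}\|_{\dot H^1}<\delta^*.
\]
There are $\ell>0$, $\gamma_*\in\R$ and $u^*\in H^{2L+\frac12-}_\rad$ such that, as $t\to T$,
\begin{gather*}
\lambda(t)=(\ell+o(1))(T-t)^{2L},\qquad\gamma(t)\to\gamma_*,\\
u(t)\to u^*\ \text{ in }L^2,\qquad u(t)-W_{\lambda(t),\gamma(t)}\to u^*\ \text{ in }\dot H^1.
\end{gather*}
\item (Asymptotic profile) For some $a\in\mathbb C\setminus\{0\}$,
\[
u^*(r)=ar^{2L-1}+O(r^{2L-\frac12})\qquad(r\to0).
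\]
\end{enumerate}
\end{thm}

\subsection{Discussion of the results}

\begin{rem}[Method and novelty]
The proof in \cite{Kim} follows the solution toward the singularity, in the manner of \cite{MRR}. It uses the generalized kernel of the linearized operator, $2L+2$ modulation parameters, an energy at the level of $2L+1$ derivatives, and Brouwer's theorem in dimension $2L$. That energy is controlled by a Kato smoothing estimate. The smoothing estimate comes from a uniform resolvent bound, which in turn needs the absence of embedded eigenvalues, proved in a second paper \cite{KimEmb}. The latter property is also used in \cite{Schmid}.

None of these tools appears here. We use the classical local theory and two lemmas of \cite{DM}, recalled as Lemma~\ref{lem:DM}; these lemmas are also used in \cite{Kim}. The integer $L$ enters only through the choice of a polynomial and the exponents of some weights. The two main ingredients are the profile \eqref{eq:ansatz} and the use of the variance to control the zero modes (Lemmas~\ref{lem:variance} and~\ref{lem:energy}).
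\end{rem}

\begin{rem}[Related constructions]
Solving away from the singularity around a high-order approximate solution is the scheme of Krieger, Schlag and Tataru \cite{KST}. It was adapted to Schr\"odinger equations in \cite{Per,OP,Schmid}, where the inner, self-similar and remote regions are treated by matched expansions.

Closest to our Section~\ref{sec:profile} is K\'ad\'ar's work \cite{Kadar} on the energy-critical wave equation. There, as here, two model problems are solved alternately in conormal classes without computing an expansion, and the corrections are summed by Borel's method. K\'ad\'ar also lets the scale depend on a null coordinate, and obtains smooth solutions at quantized rates. For the energy-supercritical NLS, Li \cite{Li} selects quantized rates by requiring that the self-similar profile not oscillate.

In Section~\ref{sec:trapped}, correcting the energy by a virial term is an idea of Rapha\"el and Szeftel \cite{RS}. A variance term appears in Matsui's modified energy \cite{Matsui} for mass-critical problems. For \eqref{eq:NLS}, Chung and Han \cite{CH} control slowly decaying zero modes at the radius $\sqrt t$ by different means. The compactness argument goes back to Merle \cite{Merle}, the induction on Sobolev norms to Martel \cite{Martel}, and the treatment of the unstable mode to C\^ote, Martel and Merle \cite{CMM}.
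\end{rem}

\begin{rem}[The family of solutions]\label{rem:family}
The proof gives $\ell=1$, $\gamma_*=0$ and $a=\sqrt3\,i^LL!/(2L)!$, with the smaller error $O(r^{2L+1/2})$ in (3). Other values of $\ell$ and $\gamma_*$ follow by symmetry. The family is indexed by the radial functions $g\in C_c^\infty(\{0<r<1\})$ that are small in $\dot H^1$, and $u^*-\bar g$ does not depend on $g$. Separately from the theorem, \cite{Kim} observes that its family has formal codimension $2L$. A backward construction does not address stability, and we make no such claim.
\end{rem}

\subsection{Strategy of the proof}
We reverse time, so that the singularity is at $t=0$ and the solution lives in $t>0$.

If $q=\lambda^{1/2}e^{i\gamma}$, then $W_{\lambda,\gamma}=q(|q|^4+r^2/3)^{-1/2}$. We let $q$ depend on $r$ and consider
\begin{equation}\label{eq:ansatz}
Q[z]\coloneqq\frac{z}{(|z|^4+r^2/3)^{1/2}},\qquad z=z(t,r)\ \text{ even in }r.
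\end{equation}
Near $r=0$ this is a ground state with $q=z(t,0)$. Farther out it is close to $\sqrt3z/r$, which is a free wave if
\[
Pz\coloneqq(i\pa_t+\pa_r^2)z=0.
\]
We start from the polynomial solution
\begin{equation}\label{eq:z0}
z_0\coloneqq\sum_{k=0}^L\frac{L!}{(L-k)!\,(2k)!}\,t^{L-k}(-ir^2)^k.
\end{equation}
Its values $z_0(t,0)=t^L$ and $z_0(0,r)=cr^{2L}$ give the rate $t^{2L}$ and the profile $r^{2L-1}$.

The error of $Q[z_0]$ is reduced by two steps. A radial ODE, integrated outward from $r=0$, moves the error to $r\gtrsim\sqrt t$. A correction of $z$, found by inverting $P$, then removes it. Neither step has a solvability condition. Repeating them gives an approximate solution $U$ whose error is $O(t^\infty)$ in every $H^k$.

Because the error is so small, any linear estimate that loses a fixed power of $t$ is enough to correct $U$. The linearized energy is coercive apart from two exponential modes and two zero modes. The zero modes decay only like $1/r$, so the variance $t^{-2}\|xh\|_{L^2}^2$ of the remainder $h$ detects them. Adding the variance, a virial term and a mass term to the energy gives a form $\cG$ with $|\cG'|\lesssim\cG/t$, up to the exponential modes. Only one of those grows, and the intermediate value theorem disposes of it.

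\section{Notation and preliminaries}

\subsection{Notation}
The integer $L$ is fixed. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and
\[
(f,g)\coloneqq\operatorname{Re}\int f\bar g\,dx,\qquad\|f\|_\Sigma\coloneqq\|f\|_{H^1}+\|xf\|,\qquad\Lambda\coloneqq\tfrac12+x\cdot\nabla.
\]
We set
\[
\cN(u)\coloneqq|u|^4u,\qquad\Psi(u)\coloneqq i\pa_tu+\Delta u+\cN(u),\qquad H_f\coloneqq-\Delta-\cN'(f).
\]
Here $\cN'(f)h=3|f|^4h+2|f|^2f^2\bar h$, so $H_f$ is real-linear and symmetric. We abbreviate $H=H_W$. In counting the factors of a monomial, we do not distinguish a function from its conjugate.

We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A function of $t>0$ is \emph{flat} if it is $O(t^N)$ as $t\to0$ for every $N$.

We use the following classical facts \cite[Section~3.3]{Tao}. A Schwartz datum generates a solution of \eqref{eq:NLS} that is smooth in time with values in the Schwartz space. This solution depends continuously on the datum and continues as long as its $H^2$ norm is bounded.

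\subsection{Symbol classes}
For $t\ge0$ let
\[
\rho\coloneqq(t+r^2)^{1/2},\qquad\sigma\coloneqq(t^{4L}+r^2/3)^{1/2},\qquad\theta\coloneqq\sigma/\rho.
\]
For $\rho\le1$ we have
\begin{equation}\label{eq:weights}
\rho^{4L}\lesssim\sigma\le\rho,\qquad\text{and}\qquad\sigma\sim\rho\sim r\ \text{ where }r\gtrsim\sqrt t.
\end{equation}
We work with germs of smooth radial functions on $\{t\ge0,\ 0<\rho<\rho_0\}$, where $\rho_0$ may depend on the function. For a weight $m=\rho^p\sigma^b$ we define two classes by the following bounds, required for all $j,k\ge0$:
\[
f\in S(m):\ |\pa_t^j\nabla^kf|\lesssim_{j,k}m\rho^{-2j}\sigma^{-k},\qquad
f\in Z^p:\ |\pa_t^j\nabla^kf|\lesssim_{j,k}\rho^{p-2j-k}.
\]
Thus $Z^p\subset S(\rho^p)$. Weights multiply under products. If $f\in S(m)$ is real and $f\gtrsim m$, then $f^s\in S(m^s)$ for all $s\in\R$.

By homogeneity, $\rho\in Z^1$ and $\chi(r/\sqrt t)\in Z^0$. Also $r^2,\sigma^2\in S(\sigma^2)$, because $\rho^{2j}t^{4L-j}\lesssim\sigma^2$ for $1\le j\le4L$. Hence $m\in S(m)$ for every weight.

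\begin{lem}\label{lem:symbols}
\begin{enumerate}
\item A radial $f$ lies in $Z^p$ if and only if, as an even function of $r\in\R$, it obeys the defining bounds with $\pa_r$ in place of $\nabla$. The operator $\sD\coloneqq r^{-1}\pa_r$ maps $Z^p$ to $Z^{p-2}$.
\item If $f\in Z^p$ vanishes on $r=0$, then $f\in S(\sigma^2\rho^{p-2})$.
\item If $f\in S(\rho^p\theta^k)$ for every $k$, then $f\in Z^p$.
\item Let $\psi$ be $\rho$ or $\theta$. Given $f_j\in S(m\psi^j)$, $j\ge0$, there is $f$ with $f-\sum_{j<k}f_j\in S(m\psi^k)$ for every $k\ge0$. The same holds with the classes $Z^{p+j}$ in place of $S(m\psi^j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $|r|\ge\sqrt t$, (1) and (2) follow from \eqref{eq:weights}. Where $|r|\le\sqrt t$, use
\[
\sD f=\int_0^1(\pa_r^2f)(t,sr)\,ds,\qquad f-f(t,0)=r^2\int_0^1(1-s)(\pa_r^2f)(t,sr)\,ds.
\]
The first formula shows that $\sD$ lowers the order of the one-dimensional bounds by two. The Cartesian bounds then follow by iterating $\nabla f=x\,\sD f$. The second formula gives (2). Part (3) is the identity $\theta^k\sigma^{-k}=\rho^{-k}$.

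Part (4) is Borel's argument. The functions $\chi(\psi/\epsilon)$ are bounded in $S(1)$ uniformly in $\epsilon$. Their supports in $\{\rho\le1\}$ shrink to the origin, since $\psi\gtrsim\rho^{4L-1}$. So we can choose $\epsilon_j\downarrow0$ such that, for $j\ge1$, the first $j$ seminorms of $\chi(\psi/\epsilon_j)f_j$ in $S(m\psi^{j-1})$ are at most $2^{-j}$. Since $1-\chi(\psi/\epsilon)\in S(\psi^k)$ for every $k$, the locally finite sum $f=f_0+\sum_{j\ge1}\chi(\psi/\epsilon_j)f_j$ has the stated property. The proof for $Z^{p+j}$ is the same, with $\psi=\rho$.
\end{proof}

\section{Linearized operator and coercivity}

By the symmetries, $H$ vanishes on $\cK\coloneqq\operatorname{span}_\R\{\Lambda W,iW\}$. The following is contained in \cite[Lemmas~5.1 and~5.2]{DM}, up to the labelling of the signs.

\begin{lem}[Duyckaerts--Merle]\label{lem:DM}
There are $e_0>0$ and nonzero radial Schwartz functions $Y_\pm$ with $-iHY_\pm=\pm e_0Y_\pm$. If $f\in\dot H^1_\rad$ is orthogonal to $\cK$ in $\dot H^1$ and $(HY_\pm,f)=0$ for both signs, then $(Hf,f)\gtrsim\|\nabla f\|^2$.
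\end{lem}

For $\lambda>0$ and $\gamma\in\R$ put
\[
d(h)\coloneqq\inf_{k\in\cK}\|\nabla(h-k_{\lambda,\gamma})\|,\qquad\alpha_\pm(h)\coloneqq\lambda^{-2}(h,i[Y_\mp]_{\lambda,\gamma}).
\]
Then, for radial $h\in\dot H^1$ and with absolute constants,
\begin{equation}\label{eq:coercive}
c\,d(h)^2-C(\alpha_+^2+\alpha_-^2)\le(H_{W_{\lambda,\gamma}}h,h)\le Cd(h)^2.
\end{equation}
To see this, rescale to $\lambda=1$, $\gamma=0$. Since $HY_\pm=\pm e_0iY_\pm$, no term changes when an element of $\cK$ is added to $h$. So we may assume $h\perp\cK$, and the upper bound is clear. For the lower bound, write $h=h_1+h_2$ within $\cK^\perp$, where $\alpha_\pm(h_1)=0$ and $h_2$ lies in a fixed finite-dimensional complement. Then $\|\nabla h_2\|\lesssim|\alpha_+|+|\alpha_-|$, and we apply Lemma~\ref{lem:DM} to $h_1$ and Young's inequality to the cross term.

We have $(HY_+,Y_+)=e_0(iY_+,Y_+)=0$ and $Y_+\notin\cK$. Hence \eqref{eq:coercive} forces $(Y_+,iY_-)\ne0$. After multiplying $Y_-$ by a real constant,
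\begin{equation}\label{eq:normal}
\alpha_+([Y_+]_{\lambda,\gamma})=1,\qquad\alpha_-([Y_+]_{\lambda,\gamma})=0.
\end{equation}

The next lemma replaces the usual orthogonality conditions.

\begin{lem}[The variance controls the zero modes]\label{lem:variance}
For $R\ge\lambda$ and radial $h\in\Sigma$,
\[
\frac\lambda R\|\nabla h\|^2+\frac1{R^2}\int(|h|^2+r|h||\nabla h|)\,dx\lesssim d(h)^2+\frac{\|xh\|^2}{R^4},
\]
with an absolute constant.
\end{lem}

\begin{proof}
Rescale to $\lambda=1$, $\gamma=0$, and call the right side $n^2$. Write $h=g+k$, where $\|\nabla g\|=d(h)$ and $k=c_1\Lambda W+c_2iW$. Let $c=|c_1|+|c_2|$. We have $|k|+r|\nabla k|\lesssim c/r$ everywhere, and $|k|\gtrsim c/r$ for $r\ge2$. By Hardy's inequality,
\[
\frac{c^2}R\lesssim\int_{r>2R}\frac{|k|^2}{r^2}\lesssim\int\frac{|g|^2}{r^2}+\frac{\|xh\|^2}{R^4}\lesssim n^2.
\]
Hence $\|\nabla h\|^2\lesssim Rn^2$. Splitting at $r=R$ gives
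\[
\|h\|^2\lesssim R^2\|g/r\|^2+Rc^2+R^{-2}\|xh\|^2\lesssim R^2n^2.
\]
The same splitting gives
\[
\int r|h||\nabla h|\lesssim\|xh\|\|\nabla g\|+c\int\frac{|h|}r\lesssim R^2n^2+c\big(R^{\frac12}\|h\|+R^{-\frac12}\|xh\|\big)\lesssim R^2n^2.\qedhere
\]
\end{proof}

\section{Modified profiles and the approximate solution}\label{sec:profile}

The goal of this section is the following statement.

\begin{prop}[Approximate solution]\label{prop:app}
Let $\delta^*>0$. There are $t_1\in(0,1)$, smooth real functions $\lambda>0$ and $\gamma$ on $(0,t_1]$, and a radial function $U$ with the properties below. The function $U$ is smooth on $([0,t_1]\times\R^3)\setminus\{(0,0)\}$ and vanishes for $r\ge1$.
\begin{enumerate}
\item As $t\to0$, $t^{-2L}\lambda\to1$ and $\gamma\to0$. With $\beta\coloneqq\lambda'/\lambda$,
\[
|\beta|+|\gamma'|+t|\beta'|+t|\gamma''|\lesssim t^{-1}.
\]
\item The difference $V\coloneqq U-W_{\lambda,\gamma}$ satisfies
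\[
|V|_1\coloneqq|V|+|t\pa_tV|+|r\pa_rV|\lesssim\min\{\rho^{2L-1},r^{-1}\}.
\]
\item Each space-time derivative of $U$ is $O(t^{-C})$ for some $C$, uniformly in $x$. For every $k$, $\|\Psi(U)(t)\|_{H^k}$ is flat.
\item We have $U(0)\in H^{2L+\frac12-}$, $\|U(0)\|_{\dot H^1}<\delta^*$, and
\[
U(0,r)=\sqrt3\,\frac{(-i)^LL!}{(2L)!}\,r^{2L-1}+O(r^{2L+\frac12})\qquad(r\to0).
\]
\end{enumerate}
\end{prop}

\subsection{Two linear problems}
Let $Q_0\coloneqq t^L/\sigma=W_{t^{2L},0}$ and $\cL\coloneqq i\pa_t-H_{Q_0}$. By \eqref{eq:weights}, $Q_0\in S(\sigma^{-1/2})$. Hence $\cL$ maps $S(m)$ to $S(\sigma^{-2}m)$.

\begin{lem}[Inner problem]\label{lem:inner}
Let $b>0$ and $f\in S(\sigma^{-2}\rho^p\theta^b)$. There is $v\in S(\rho^p\theta^b)$ with $\sigma(\cL v-f)\in Z^{p-1}$.
\end{lem}

\begin{proof}
It suffices to find $v\in S(\rho^p\theta^b)$ with
\begin{equation}\label{eq:innergain}
\cL v-f\in S(\sigma^{-2}\rho^p\theta^{b+2}).
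\end{equation}
Indeed, we then repeat the step and sum the corrections by Lemma~\ref{lem:symbols}(4) with $\psi=\theta$. This gives $\cL v-f\in S(\sigma^{-2}\rho^p\theta^k)$ for every $k$, and Lemma~\ref{lem:symbols}(3) applies.

In the region $r\le3\sqrt t$ use the variable $y=x/t^{2L}$. There $\rho\sim\sqrt t$, $\sigma\sim t^{2L}\langle y\rangle$, and $t\pa_t|_x=t\pa_t|_y-2Ly\cdot\nabla_y$. So in this region the bounds defining $S(\rho^p\theta^b)$ are equivalent to
\begin{equation}\label{eq:ybounds}
|(t\pa_t|_y)^j\nabla_y^k\tilde v|\lesssim t^c\langle y\rangle^{b-k},\qquad c=\tfrac12(p-b)+2Lb.
\end{equation}
The function $g=t^{4L}f$ obeys these bounds with $\langle y\rangle^{b-2-k}$.

The equation $-H_{Q_0}\tilde v=f$ reads $\Delta_y\tilde v+\cN'(W)\tilde v=g$. Its radial solution vanishing at $y=0$ is determined by the Volterra equation
\[
\tilde v(y)=\int_0^{|y|}s\Big(1-\frac s{|y|}\Big)\big(g-\cN'(W)\tilde v\big)(s)\,ds.
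\]
Since $b>0$ and $\int_0^\infty sW^4\,ds<\infty$, Gronwall's inequality gives $|\tilde v|\lesssim t^c\langle y\rangle^b$. The equation commutes with $t\pa_t|_y$, so \eqref{eq:ybounds} holds for $k=0$ and all $j$. Interior elliptic estimates on balls of radius $\langle y\rangle/10$, where $\cN'(W)$ is a symbol of order $-4$, give \eqref{eq:ybounds} for all $k$ in $r\le2\sqrt t$.

Let $\tilde\chi=\chi(r/\sqrt t)$ and $v=\tilde\chi\tilde v\in S(\rho^p\theta^b)$. Then
\[
\cL v-f=i\pa_tv+[\Delta,\tilde\chi]\tilde v-(1-\tilde\chi)f.
\]
The first term lies in $S(\rho^{p-2}\theta^b)=S(\sigma^{-2}\rho^p\theta^{b+2})$. The other two lie in $S(\sigma^{-2}\rho^p\theta^b)$ and are supported where $\theta\sim1$. This proves \eqref{eq:innergain}.
\end{proof}

\begin{lem}[Outer problem]\label{lem:outer}
Let $p>0$ with $p-\frac12\in\mathbb Z$, and let $f\in Z^{p-2}$. There is $\zeta\in Z^p$ with $P\zeta=f$.
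\end{lem}

\begin{proof}
We regard all functions as even functions of $r\in\R$. For dyadic $\nu\le\nu_0$, with $\nu_0$ small, set
\[
f_\nu(t,r)\coloneqq\nu^{2-p}(\chi(\rho)-\chi(2\rho))f(\nu^2t,\nu r),\qquad
g_\nu(t)\coloneqq i\int_t^\infty e^{i(t-s)\pa_r^2}f_\nu(s)\,ds.
\]
The $f_\nu$ are supported in $\frac12\le\rho\le2$ and have derivatives bounded uniformly in $\nu$. Thus $g_\nu$ is even, solves $Pg_\nu=f_\nu$, and vanishes for $t\ge4$. All its derivatives decay rapidly in $r$, uniformly in $\nu$ and $t\ge0$.

Let $\pi_\nu$ be the sum of the terms $t^jr^k$ with $2j+k<p$ in the Taylor series of $g_\nu$ at $(0,0)$. The operator $P$ lowers the degree $2j+k$ by exactly two, and $Pg_\nu$ vanishes near the origin. Hence $P\pi_\nu=0$. By Taylor's formula for $\rho\le1$, and by the decay of $g_\nu$ for $\rho\ge1$,
\[
|\pa_t^j\pa_r^k(g_\nu-\pi_\nu)|\lesssim_{j,k}\rho^{p-2j-k}\min\{\rho,\rho^{-1}\}^{1/2}.
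\]
Since $\sum_\nu\min\{\rho/\nu,\nu/\rho\}^{1/2}\lesssim1$, the series
\[
\zeta(t,r)\coloneqq\sum_\nu\nu^p(g_\nu-\pi_\nu)(t/\nu^2,r/\nu)
\]
defines an element of $Z^p$. It satisfies $P\zeta=f$ for $\rho\le\nu_0$.
\end{proof}

\subsection{Modified profiles}
We call $z\in Z^{2L}$ \emph{admissible} if $t^{-L}z(t,0)\to1$ as $t\to0$. For such $z$ put
\[
\omega[z]\coloneqq(|z|^4+r^2/3)^{-1/2},\qquad\text{so that }Q[z]=z\,\omega[z].
\]
For a small $c>0$, we have $|z|\ge t^L/2$ near the origin when $r\le c\sqrt t$. When $r\ge c\sqrt t$ we have $r\sim\sigma$. Therefore $|z|^4+r^2/3\gtrsim\sigma^2$. This function also lies in $S(\sigma^2)$, by \eqref{eq:weights}. Hence
\begin{equation}\label{eq:Qsize}
\omega[z]\in S(\sigma^{-1}),\qquad Q[z]\in S(\rho^{2L}\sigma^{-1})\subset S(\sigma^{-1/2}).
\end{equation}
If $z,\tilde z$ are admissible, then $\omega-\tilde\omega=(|\tilde z|^4-|z|^4)\,\omega^2\tilde\omega^2/(\omega+\tilde\omega)$. Consequently
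\begin{equation}\label{eq:Qdiff}
z-\tilde z\in S(m)\ \Longrightarrow\ \omega[z]-\omega[\tilde z]\in S(m\rho^{6L}\sigma^{-3}),\quad Q[z]-Q[\tilde z]\in S(m\sigma^{-1}).
\end{equation}
In particular, $\tilde z=t^L$ has $\omega[\tilde z]=\sigma^{-1}$ and $Q[\tilde z]=Q_0$, so
\begin{equation}\label{eq:omega}
\omega[z]-\sigma^{-1}\in S(\rho^{8L}\sigma^{-3}).
\end{equation}

We measure corrections and errors in the classes
\[
\cX_n\coloneqq S(\rho^{2L-1+n}\theta^{1/2}),\qquad\cY_n\coloneqq\sigma^{-2}\cX_n=S(\rho^{2L-\frac32+n}\sigma^{-\frac32}).
\]

\begin{lem}[Linearization]\label{lem:lin}
We have $\Psi(Q[z_0])\in\cY_{3/2}$. Let $z\in z_0+Z^{2L+3/2}$ and $w\in\cX_{3/2}$. If $n\ge\frac32$, $\zeta\in Z^{2L+n}$ and $v\in\cX_n$, then
\begin{equation}\label{eq:lin}
\Psi(Q[z+\zeta]+w+v)-\Psi(Q[z]+w)-\sigma^{-1}P\zeta-\cL v\in\cY_{n+1}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} We first treat $w=v=0$. With $\mu=|z|^4$ and $\omega=\omega[z]$, differentiation gives
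\begin{gather*}
\pa_t\omega=-\tfrac12\omega^3\pa_t\mu,\qquad\omega+r\pa_r\omega=\omega^3(\mu-\tfrac12r\pa_r\mu),\\
\Delta\omega+\mu\omega^5=-\tfrac12\omega^3\Delta\mu+\omega^5\big(r\pa_r\mu+\tfrac34(\pa_r\mu)^2\big).
\end{gather*}
Since $\Delta(z\omega)=\omega\pa_r^2z+2(\omega+r\pa_r\omega)\sD z+z\Delta\omega$, it follows that
\begin{equation}\label{eq:PsiQ}
\Psi(Q[z])=\omega Pz+\omega^3E_1+r^2\omega^5E_2,
\end{equation}
where
\[
E_1=(2\mu-r\pa_r\mu)\sD z-\tfrac12z(i\pa_t\mu+\Delta\mu),\qquad E_2=z\big(\sD\mu+\tfrac34(\sD\mu)^2\big).
\]
By Lemma~\ref{lem:symbols}(1), $E_1,E_2\in Z^{10L-2}$. As $Pz_0=0$, we get $\Psi(Q[z_0])\in S(\rho^{10L-2}\sigma^{-3})$.

Replacing $z$ by $z+\zeta$ changes $E_1$ and $E_2$ by elements of $Z^{10L-2+n}$. By \eqref{eq:Qdiff}, it changes $\omega$ by an element of $S(\rho^{8L+n}\sigma^{-3})\subset S(\rho^n\sigma^{-1})$. Together with \eqref{eq:omega} and \eqref{eq:PsiQ}, this gives
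\begin{equation}\label{eq:PsiQdiff}
\Psi(Q[z+\zeta])-\Psi(Q[z])-\sigma^{-1}P\zeta\in S(\rho^{10L-2+n}\sigma^{-3}).
\end{equation}
Since $\sigma^{-3/2}\lesssim\rho^{-6L}$, for all $n\ge0$ we have
\[
S(\rho^{10L-2+n}\sigma^{-3})\subset\cY_{n+2L-1/2}\subset\cY_{n+3/2}.
\]
This proves the first assertion, and \eqref{eq:lin} when $w=v=0$.

\textbf{Step 2.} Let $Q=Q[z]$ and $\tilde Q=Q[z+\zeta]$. The expression in \eqref{eq:lin} is the sum of \eqref{eq:PsiQdiff} and the two terms
\begin{align*}
N_1&=\cN(\tilde Q+w)-\cN(\tilde Q)-\cN(Q+w)+\cN(Q),\\
N_2&=\cN(\tilde Q+w+v)-\cN(\tilde Q+w)-\cN'(Q_0)v.
\end{align*}
All of $Q,\tilde Q,Q_0,w,v$ lie in $S(\sigma^{-1/2})$.

The term $N_1$ is a sum of quintic monomials, each having a factor $w$ and a factor $\tilde Q-Q$. By \eqref{eq:Qdiff} and \eqref{eq:weights}, $\tilde Q-Q\in S(\rho^n\sigma^{-1/2})$. So $N_1\in\rho^n\sigma^{-2}\cX_{3/2}=\cY_{n+3/2}$.

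The term $N_2$ is a sum of quintic monomials, each having a factor $v$ and a second factor among $v$, $w$ and $\tilde Q-Q_0$. Clearly $v,w\in S(\rho\sigma^{-1/2})$. By Lemma~\ref{lem:symbols}(2) applied to $z_0-t^L$,
\[
z+\zeta-t^L\in S(\sigma^2\rho^{2L-2})+S(\rho^{2L+3/2})\subset S(\rho\sigma^{1/2}).
\]
So \eqref{eq:Qdiff} gives $\tilde Q-Q_0\in S(\rho\sigma^{-1/2})$ as well. Hence $N_2\in\rho\sigma^{-2}\cX_n=\cY_{n+1}$.
\end{proof}

\subsection{Construction of the approximate solution}

\begin{proof}[Proof of Proposition~\ref{prop:app}]
\textbf{Step 1: the error near $(0,0)$.} For $n=\frac32,\frac52,\dots$ we construct $z_n$ and $w_n$ with
\[
E_{(n)}\coloneqq\Psi(Q[z_n]+w_n)\in\cY_n.
\]
We begin with $z_{3/2}=z_0$ and $w_{3/2}=0$. Given $z_n$ and $w_n$, Lemma~\ref{lem:inner} provides $v\in\cX_n$ with $\sigma(\cL v+E_{(n)})\in Z^{2L+n-2}$. Lemma~\ref{lem:outer} then provides $\zeta\in Z^{2L+n}$ with
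\[
\sigma^{-1}P\zeta+\cL v+E_{(n)}=0.
\]
By \eqref{eq:lin}, we may take $z_{n+1}=z_n+\zeta$ and $w_{n+1}=w_n+v$.

By Lemma~\ref{lem:symbols}(4), there are $z$ and $w$ with $z-z_n\in Z^{2L+n}$ and $w-w_n\in\cX_n$ for all $n$. Both $\sigma^{-1}PZ^{2L+n}$ and $\cL\cX_n$ are contained in $\cY_n$. So \eqref{eq:lin} shows that $\Psi(Q[z]+w)\in\cY_n$ for all $n$. Since $\sigma\gtrsim\rho^{4L}$, every derivative of this error is $O(\rho^N)$ for every $N$.

\textbf{Step 2: the error along $t=0$.} Fix a small $\epsilon>0$ and let $t_1=\epsilon^2$. Let $g\in C_c^\infty(\{0<r<1\})$ be any radial function with $\|g\|_{\dot H^1}<\delta^*/2$. For $0\le t\le t_1$ put
\[
U_0\coloneqq\chi(r/\epsilon)(Q[z]+w)+g.
\]
Let $\cF$ be the algebra of smooth radial functions on $[0,t_1]\times\R^3$ that vanish for $r\ge1$ and vanish to infinite order at $(0,0)$. By Step~1, $\Psi(U_0)\in\cF$. The derivatives of $U_0$ grow at most like powers of $1/\rho$, so $U_0\cF\subset\cF$. Therefore, if $\tilde U\in U_0+\cF$ and $f\in\cF$, then
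\begin{equation}\label{eq:taylor}
\Psi(\tilde U+t^{j+1}f)-\Psi(\tilde U)-i(j+1)t^jf\in t^{j+1}\cF.
\end{equation}
Suppose that $U_j\in U_0+\cF$ and $\Psi(U_j)=t^jE$ with $E\in\cF$. Set
\[
U_{j+1}\coloneqq U_j+\frac i{j+1}\,t^{j+1}E(0,x).
\]
Since $E(0,\cdot)\in\cF$ and $E-E(0,\cdot)\in t\cF$, \eqref{eq:taylor} gives $\Psi(U_{j+1})\in t^{j+1}\cF$.

By the classical Borel lemma, there is a smooth radial function $U-U_0$, vanishing for $r\ge1$, whose Taylor series in $t$ is $\sum_j(U_{j+1}-U_j)$. The coefficients of this series vanish to infinite order at $x=0$. Hence $U-U_j\in t^{j+1}\cF$ for all $j$. By \eqref{eq:taylor}, $\Psi(U)\in t^j\cF$ for all $j$. As $\sigma\ge t^{2L}$ and $\rho\ge\sqrt t$, this proves (3).

\textbf{Step 3: the remaining properties.} Let $q(t)=z(t,0)$. The $j$th derivative of $q-t^L$ is $O(t^{L+3/4-j})$. Define $\lambda,\gamma$ by $\lambda^{1/2}e^{i\gamma}=q$, with $\gamma$ small. Then $\frac12\beta+i\gamma'=q'/q$, and (1) follows.

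For (2), consider first $r\le\sqrt t$. The function $\tilde z=z-\chi(r/\sqrt t)(z-q)$ is admissible, and $Q[\tilde z]=W_{\lambda,\gamma}$ in this region. By Lemma~\ref{lem:symbols}(2) and \eqref{eq:Qdiff},
\[
Q[z]-Q[\tilde z]\in S(\sigma\rho^{2L-2})\subset S(\rho^{2L-1}).
\]
Also $w\in S(\rho^{2L-1})$. Since $t\le\rho^2$ and $r\lesssim\sigma$, we obtain (2) in this region. For $r\ge\sqrt t$ we estimate the two terms of $V$ separately. By \eqref{eq:Qsize}, $|U|_1\lesssim r^{2L-1}\mathbf 1_{r\le1}$. By (1), $|W_{\lambda,\gamma}|_1\lesssim t^L/r$. Both bounds are acceptable.

Finally, $U(0)=U_0(0)$, and at $t=0$ we have $\rho=r$ and $\sigma=r/\sqrt3$. By \eqref{eq:Qsize} and \eqref{eq:omega},
\[
(Q[z]+w)(0,r)=\frac{\sqrt3\,z_0(0,r)}r+O(r^{2L+\frac12}),\qquad|\nabla^k(Q[z]+w)(0,x)|\lesssim r^{2L-1-k}.
\]
The first formula is the expansion in (4). By the second, $\|U(0)-g\|_{\dot H^1}\lesssim\epsilon^{2L-1/2}$, which is less than $\delta^*/2$ for small $\epsilon$. It also shows that a smooth dyadic piece of $U(0)$ at $r\sim\nu$ has $H^s$ norm $O(\nu^{2L+1/2-s})$ for $s\ge0$. These norms are summable when $s<2L+\frac12$.
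\end{proof}

\section{Trapped solutions}\label{sec:trapped}

From now on $U,V,\lambda,\gamma$ are those of Proposition~\ref{prop:app}, and implicit constants may depend on them. We decrease $t_1$ when needed. The quantities $d(h)$ and $\alpha_\pm(h)$ are taken with the parameters $\lambda(t),\gamma(t)$.

The function $u=U+h$ solves \eqref{eq:NLS} if and only if
\begin{equation}\label{eq:h}
i\pa_th=H_Uh-F,
\end{equation}
where
\begin{equation}\label{eq:F}
F=\Psi(U)+\big[\cN(U+h)-\cN(U)-\cN'(U)h\big].
\end{equation}

\subsection{Energy estimate}
Let $\eta\coloneqq\lambda/\sqrt t\sim t^{2L-1/2}$. For a constant $\kappa\in(0,1)$, put $R\coloneqq\kappa\sqrt t$ and $J(h)\coloneqq(x\cdot\nabla h,ih)$, and define
\begin{align*}
\|h\|_t^2&\coloneqq d(h)^2+R^{-4}\|xh\|^2,\\
\cG_t(h)&\coloneqq(H_Uh,h)-\beta J(h)+\gamma'\|h\|^2+R^{-4}\|xh\|^2.
\end{align*}

\begin{lem}[Energy estimate]\label{lem:energy}
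Fix $\kappa$ sufficiently small. For small $t$ and radial $h\in\Sigma$,
\begin{equation}\label{eq:Gcoercive}
|\cG_t(h)|\lesssim\|h\|_t^2,\qquad c\|h\|_t^2\le\cG_t(h)+C(\alpha_+^2+\alpha_-^2),\qquad\|h\|_\Sigma\lesssim\eta^{-1/2}\|h\|_t.
\end{equation}
If $h$ is a $C^1$ curve of radial Schwartz functions that solves \eqref{eq:h} for some $F$, then
\begin{gather}
\Big|\frac d{dt}\cG_t(h)\Big|\lesssim t^{-1}\|h\|_t\big(\|h\|_t+\|F\|_\Sigma\big),\label{eq:Gprime}\\
|\lambda^2\alpha_\pm'\mp e_0\alpha_\pm|\lesssim\eta^{1/2}\|h\|_t+\|F\|_\Sigma.\label{eq:modes}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: coercivity.} For small $t$ we have $\lambda\le R$. Lemma~\ref{lem:variance} then gives, with a constant independent of $\kappa$,
\begin{equation}\label{eq:small}
\eta\|\nabla h\|^2+t^{-1}\int(|h|^2+r|h||\nabla h|)\,dx\lesssim\kappa\|h\|_t^2.
\end{equation}
This implies the last bound in \eqref{eq:Gcoercive}. We claim that
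\begin{equation}\label{eq:potential}
(|W_{\lambda,\gamma}|+|V|)^3|V|_1\lesssim\eta r^{-2}+1.
\end{equation}
Indeed, $|V|_1\lesssim1$ everywhere, and $|W_{\lambda,\gamma}|\lesssim t^L/r\le1$ for $r\ge\sqrt t$. For $r\le\sqrt t$ we use $|W_{\lambda,\gamma}|^3\lesssim\lambda^{1/2}r^{-2}$ and $|V|_1\lesssim t^{L-1/2}\sim\lambda^{1/2}t^{-1/2}$.

By \eqref{eq:potential}, the potentials of $H_U$ and $H_{W_{\lambda,\gamma}}$ differ by $O(\eta r^{-2}+1)$. So Hardy's inequality, Proposition~\ref{prop:app}(1) and \eqref{eq:small} give
\[
\big|\cG_t(h)-(H_{W_{\lambda,\gamma}}h,h)-R^{-4}\|xh\|^2\big|\lesssim\kappa\|h\|_t^2,
\]
again with a constant independent of $\kappa$. For small $\kappa$, \eqref{eq:Gcoercive} follows from \eqref{eq:coercive}. We fix such a $\kappa$. The same bounds show that $|(H_Uh,h)|\lesssim\|h\|_t^2$.

\textbf{Step 2: proof of \eqref{eq:Gprime}.} We have $\pa_th=-iH_Uh+iF$. By polarization of the first bound in \eqref{eq:Gcoercive}, the term $iF$ contributes at most
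\[
C\|h\|_t\|iF\|_t\lesssim t^{-1}\|h\|_t\|F\|_\Sigma
\]
to the derivative of $\cG_t(h)$. It remains to compute with $F=0$.

Let $\cT(f)\coloneqq(\cN''(U)[f,h],h)$. This is real-linear in $f$, and $|\cT(f)|\lesssim\int|U|^3|f||h|^2$. The quantity $(H_Uh,h)$ is unchanged when $U$ and $h$ are rescaled or rotated in phase together. Differentiating these two invariances gives
\[
2(H_Uh,\Lambda h)=\cT(\Lambda U),\qquad2(H_Uh,ih)=\cT(iU).
\]
Also $J(h)=((\Lambda+1)h,ih)$, and $\Lambda+1$ is skew-adjoint. Hence
\begin{align*}
\tfrac d{dt}(H_Uh,h)&=-\cT(\pa_tU),\\
\tfrac d{dt}J(h)&=2((\Lambda+1)h,H_Uh)=\cT(\Lambda U)+2(H_Uh,h),\\
\tfrac d{dt}\|h\|^2&=2(ih,H_Uh)=\cT(iU),\\
\tfrac d{dt}\|xh\|^2&=2(ir^2h,H_Uh)=4J(h)-2(ir^2h,\cN'(U)h).
\end{align*}
The operator $\pa_t+\beta\Lambda-i\gamma'$ annihilates $W_{\lambda,\gamma}$. Therefore
\begin{align*}
\tfrac d{dt}\cG_t(h)={}&-\cT\big((\pa_t+\beta\Lambda-i\gamma')V\big)-2R^{-4}(ir^2h,\cN'(U)h)\\
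&-2\beta(H_Uh,h)+(4R^{-4}-\beta')J(h)+\gamma''\|h\|^2-2t^{-1}R^{-4}\|xh\|^2.
\end{align*}
By \eqref{eq:potential}, the first term is $O\big(t^{-1}\int(\eta r^{-2}+1)|h|^2\big)$. Since $r^2|U|^4\lesssim\lambda^2r^{-2}+r^2$, the second is $O(t^{-1}\eta^2\|\nabla h\|^2+t^{-2}\|xh\|^2)$. By Hardy's inequality and \eqref{eq:small}, both are $O(t^{-1}\|h\|_t^2)$. The same is true of the second line, by Step~1 and Proposition~\ref{prop:app}(1).

\textbf{Step 3: proof of \eqref{eq:modes}.} Let $Y=[Y_\mp]_{\lambda,\gamma}$, so that $H_{W_{\lambda,\gamma}}Y=\mp e_0\lambda^{-2}iY$. Differentiating $\alpha_\pm=(h,i\lambda^{-2}Y)$ gives
\[
\lambda^2\alpha_\pm'\mp e_0\alpha_\pm=\big((H_{W_{\lambda,\gamma}}-H_U)h,Y\big)+(F,Y)+\lambda^2\big(h,i\pa_t(\lambda^{-2}Y)\big).
\]
We have $\|Y/r\|\lesssim1$, $\|Y\|\lesssim\lambda$ and $\lambda^2\|\pa_t(\lambda^{-2}Y)\|\lesssim\lambda/t$. By \eqref{eq:potential}, the right side is
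\[
O\big(\eta\|\nabla h\|+\lambda\|F\|+\lambda t^{-1}\|h\|\big).
\]
Now \eqref{eq:small} gives \eqref{eq:modes}.
\end{proof}

\subsection{Trapped regime}
We use a flat barrier, so that later losses of powers of $t$ are harmless. For each $B\ge1$ there is a positive flat $\phi\in C^1((0,t_1])$ with
\begin{equation}\label{eq:phi}
\|\Psi(U)(t)\|_\Sigma\le t\phi(t),\qquad\frac{B^2}t\le\frac{\phi'}\phi\le\frac{B^2}t+\frac1{t^2}.
\end{equation}
To construct it, let $m(t)=e^{-1/t}+\sup_{s\le t}s^{-B^2-1}\|\Psi(U)(s)\|_\Sigma$. This function is positive, continuous, increasing and flat. Put
\[
\psi(t)\coloneqq e^{\frac1{t_1}-\frac1t}m(t_1)+\int_t^{t_1}e^{\frac1s-\frac1t}m(s)\frac{ds}{s^2},\qquad\phi\coloneqq t^{B^2}\psi.
\]
The value $\psi(t)$ is an average of $m$ over $[t,t_1]$, so $\psi\ge m$. For $2t\le t_1$ we have $\psi(t)\le m(2t)+e^{-1/(2t)}m(t_1)$, so $\psi$ is flat. Finally $t^2\psi'=\psi-m\in[0,\psi]$, and \eqref{eq:phi} follows.

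Given $0<\tau<t_0\le t_1$ and $\xi\in[-1,1]$, let $u=U+h$ be the solution of the equation in \eqref{eq:NLS} with
\begin{equation}\label{eq:data}
h(\tau)=\xi\,\phi(\tau)[Y_+]_{\lambda(\tau),\gamma(\tau)}.
\end{equation}
By \eqref{eq:normal}, $\alpha_+(\tau)=\xi\phi(\tau)$ and $\alpha_-(\tau)=0$. The bootstrap assumptions are
\begin{equation}\label{eq:boot}
\|h(t)\|_t\le B\phi(t),\qquad|\alpha_\pm(t)|\le\phi(t),\qquad\|h(t)\|_{H^4}\le1.
\end{equation}
We choose $B$ large, then $\phi$, and then $t_0$ small. All three are independent of $\tau$ and $\xi$. At $t=\tau$ the bounds \eqref{eq:boot} hold, because $\|[Y_+]_{\lambda,\gamma}\|_\tau\lesssim1$ and $\phi$ is flat.

\begin{prop}[Trapped regime]\label{prop:trapped}
For each $\tau\in(0,t_0)$ there is $\xi\in[-1,1]$ such that $u$ exists on $[\tau,t_0]$ and satisfies \eqref{eq:boot} there.
\end{prop}

We deduce this from the following improvement of the bounds.

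\begin{prop}[Main bootstrap]\label{prop:boot}
Suppose that \eqref{eq:boot} holds on $[\tau,t^*]$, where $\tau\le t^*\le t_0$. Then the following statements hold on this interval.
\begin{enumerate}
\item For all $k$ and $N$, $\|h(t)\|_{H^k}\le C_{k,N}t^N$, with $C_{k,N}$ independent of $\tau,\xi,t^*,t_0$.
\item We have $\|h\|_t\le\frac12B\phi$, $|\alpha_-|<\phi$ and $\|h\|_{H^4}\le\frac12$.
\item At any time when $|\alpha_+|=\phi$, we have $\frac d{dt}(\alpha_+/\phi)^2>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:trapped} assuming Proposition~\ref{prop:boot}]
Let $t^*(\xi)$ be the largest time in $[\tau,t_0]$ up to which $u$ exists and satisfies \eqref{eq:boot}. It is well defined because the $H^4$ bound prevents blow-up. If $t^*<t_0$, then (2) forces $|\alpha_+(t^*)|=\phi(t^*)$. Let $A_\pm$ be the set of $\xi$ with $t^*<t_0$ and $\alpha_+(t^*)=\pm\phi(t^*)$. These two sets are disjoint, and $\pm1\in A_\pm$ by (3).

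They are also open in $[-1,1]$. Let $\xi\in A_+$. By (3), $\alpha_+>-\phi$ on $[\tau,t^*]$, and $\alpha_+(t')>\phi(t')$ for some $t'\in(t^*,t_0)$ arbitrarily close to $t^*$. By (2), we may choose $t'$ so that every inequality in \eqref{eq:boot} other than $\alpha_+\le\phi$ is strict on $[\tau,t']$. By continuous dependence, these properties of $t'$ persist for nearby $\xi$, which therefore belong to $A_+$. The same argument applies to $A_-$.

Since $[-1,1]$ is connected, some $\xi$ lies in neither set. For this $\xi$ we have $t^*=t_0$.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
In this proof, flat bounds are uniform in $\tau,\xi,t^*,t_0$.

\textbf{Step 1: higher Sobolev norms.} By \eqref{eq:Gcoercive} and \eqref{eq:boot}, $\|h\|_{H^1}$ is flat. Assume that $\|h\|_{H^k}$ is flat for some $k\ge1$. Let $\pa^k$ be a spatial derivative of order $k$, and put $f=\pa^kh$. Then
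\[
i\pa_tf=H_uf-G,\qquad G=\pa^k\Psi(U)+\Big[\pa^k\big(\cN(U+h)-\cN(U)\big)-\cN'(u)f\Big].
\]
The terms in which all $k$ derivatives fall on one factor $h$ cancel in the bracket. So the bracket and its gradient are sums of monomials in the derivatives of $U$ and $h$, each with at least one factor involving $h$. These factors carry at most $k$ derivatives each, and at most $k+1$ in total.

We put the factor of highest order in $L^2$. Every other factor involving $h$ has order at most $\lfloor(k+1)/2\rfloor\le\max\{k,4\}-2$. It is therefore bounded in $L^\infty$, by the induction hypothesis and $\|h\|_{H^4}\le1$. With Proposition~\ref{prop:app}(3), this shows that $\|G\|_{H^1}$ is flat.

By the equation and $\|h\|_{H^4}\le1$, we have $\|u\|_{L^\infty}+\|\pa_tu\|_{L^\infty}\lesssim t^{-C}$. Since $\|f\|$ is flat, so is $\|\nabla f\|^2-(H_uf,f)$. For the same reason,
\[
\tfrac d{dt}(H_uf,f)=-(\cN''(u)[\pa_tu,f],f)+2(H_uf,iG)
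\]
is $O(t^N(1+\|\nabla f\|))$ for every $N$. By \eqref{eq:data}, $\|f(\tau)\|_{H^1}\lesssim\tau^N$. Integrating, we find that $M(t)=\sup_{[\tau,t]}\|\nabla f\|$ satisfies $M^2\lesssim t^N(1+M)$ for every $N$. Hence $M$ is flat, and so is $\|h\|_{H^{k+1}}$. This proves (1), and $\|h\|_{H^4}\le\frac12$ for small $t_0$.

\textbf{Step 2: the energy.} The bracket in \eqref{eq:F} is at least quadratic in $h$, so its $\Sigma$ norm is $O(t^{-C}\|h\|_{L^\infty}\|h\|_\Sigma)$. Here $\|h\|_{L^\infty}$ is flat and $\|h\|_\Sigma\lesssim\eta^{-1/2}B\phi$. With \eqref{eq:phi}, this gives, for small $t_0$,
\begin{equation}\label{eq:Fbound}
\|F\|_\Sigma\le2t\phi.
\end{equation}
By \eqref{eq:Gprime}, $|\frac d{dt}\cG_t(h)|\lesssim B^2\phi^2/t\le\phi\phi'$, where the last step uses \eqref{eq:phi}. Also $|\cG_\tau(h(\tau))|\lesssim\phi(\tau)^2$. Hence $|\cG_t(h)|\lesssim\phi(t)^2$. By \eqref{eq:Gcoercive} and $|\alpha_\pm|\le\phi$, we conclude that
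\[
\|h\|_t\le C_1\phi,
\]
with $C_1$ independent of $B$ and $\phi$. We fix $B\ge2C_1$.

\textbf{Step 3: the exponential modes.} At a time when $|\alpha_\pm|=\phi$, the estimates \eqref{eq:modes}, \eqref{eq:Fbound} and \eqref{eq:phi} give
\[
\frac{\lambda^2}2\frac d{dt}\Big(\frac{\alpha_\pm}\phi\Big)^2=\pm e_0+O\big(B\eta^{1/2}+t+B^2\lambda^2t^{-2}\big).
\]
Since $\lambda\lesssim t^2$, the error is smaller than $e_0/2$ for small $t_0$. The upper sign gives (3). The lower sign shows that $|\alpha_-|/\phi$, which starts from $0$, cannot reach $1$. This completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:trapped} along a sequence $\tau_n\to0$, and let $h_n$ be the remainders. Fix $\tau>0$. By Proposition~\ref{prop:boot}(1) and the equation, $h_n$ is bounded in $C^1([\tau,t_0];H^k)$ for every $k$, for large $n$. By \eqref{eq:Gcoercive} and \eqref{eq:boot}, it is also bounded in $\Sigma$ on $[\tau,t_0]$. The embedding $H^{k+1}\cap\Sigma\subset H^k$ is compact. So a subsequence converges in $C_{\mathrm{loc}}((0,t_0];H^k)$ for every $k$. If $h$ is the limit, then
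\[
v\coloneqq U+h\in C((0,t_0];H^\infty_\rad)
\]
solves the equation, and $\|h(t)\|_{H^k}$ is flat for every $k$.

As $t\to0$, we have $U(t,x)\to U(0,x)$ and $\nabla V(t,x)\to\nabla U(0,x)$ for each $x\ne0$. Proposition~\ref{prop:app}(2) gives
\[
|U|\lesssim r^{-1}\mathbf 1_{r\le1},\qquad|\nabla V|\lesssim\min\{r^{-1},r^{-2}\},
\]
and both bounds are in $L^2(\R^3)$. By dominated convergence,
\begin{equation}\label{eq:limit}
v(t)\to U(0)\ \text{ in }L^2,\qquad v(t)-W_{\lambda(t),\gamma(t)}\to U(0)\ \text{ in }\dot H^1.
\end{equation}
Since $\|U(0)\|_{\dot H^1}<\delta^*$, we can choose $T\in(0,t_0]$ with
\[
\sup_{0<t\le T}\|v(t)-W_{\lambda(t),\gamma(t)}\|_{\dot H^1}<\delta^*.
\]

Now let $u(t)\coloneqq\overline{v(T-t)}$ for $0\le t<T$. This is the solution of \eqref{eq:NLS} with datum $\overline{v(T)}\in H^\infty_\rad$. We take $\lambda(T-t)$ and $-\gamma(T-t)$ as its parameters, and set $u^*\coloneqq\overline{U(0)}$. Parts (2) and (3) of the theorem follow from \eqref{eq:limit} and Proposition~\ref{prop:app}(1),~(4).

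As $\lambda\to0$, the function $W_{\lambda,\gamma}$ tends weakly to zero in $\dot H^1$ and has constant nonzero norm. By \eqref{eq:limit}, $u(t)$ therefore has no limit in $\dot H^1$ as $t\to T$. So $T$ is the maximal time of existence, which is part (1).

Finally, different choices of $g$ in the proof of Proposition~\ref{prop:app} give different profiles $u^*$, and hence different initial data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} T.~Cazenave and F.~B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{CH} P.-H.~Chung and D.~Han, Shape oscillations and fixed-profile decompositions for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation, arXiv:2612.50874.

\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

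\bibitem{DM} T.~Duyckaerts and F.~Merle, Dynamic of threshold solutions for energy-critical NLS, \emph{Geom. Funct. Anal.} 18 (2009), 1787--1840.

\bibitem{Kadar} I.~K\'ad\'ar, Smooth finite time singularity formation without quantization, arXiv:2603.14985.

\bibitem{KM} C.~E. Kenig and F.~Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{KimEmb} T.~Kim, Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations, arXiv:2610.26111.

\bibitem{Kim} T.~Kim, Smooth radial quantized Type II blow-up for the three-dimensional energy-critical nonlinear Schr\"odinger equation, arXiv:2610.26127.

\bibitem{KST} J.~Krieger, W.~Schlag and D.~Tataru, Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave equation, \emph{Duke Math. J.} 147 (2009), 1--53.

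\bibitem{Li} X.~Li, Multi-bubble blowup for the energy supercritical Schr\"odinger equation, arXiv:2611.21462.

\bibitem{Martel} Y.~Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations, \emph{Amer. J. Math.} 127 (2005), 1103--1140.

\bibitem{Matsui} N.~Matsui, Minimal mass blow-up solutions for nonlinear Schr\"odinger equations with a singular potential, arXiv:2110.12980.

\bibitem{Merle} F.~Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990), 223--240.

\bibitem{MRR} F.~Merle, P.~Rapha\"el and I.~Rodnianski, Type II blow up for the energy supercritical NLS, \emph{Camb. J. Math.} 3 (2015), 439--617.

\bibitem{OP} C.~Ortoleva and G.~Perelman, Nondispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Algebra i Analiz} 25 (2013), 162--192.

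\bibitem{Per} G.~Perelman, Blow up dynamics for equivariant critical Schr\"odinger maps, \emph{Comm. Math. Phys.} 330 (2014), 69--105.

\bibitem{RS} P.~Rapha\"el and J.~Szeftel, Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS, \emph{J. Amer. Math. Soc.} 24 (2011), 471--546.

\bibitem{Schmid} T.~Schmid, Blow up dynamics for the 3D energy-critical nonlinear Schr\"odinger equation, \emph{Calc. Var. Partial Differential Equations} 65 (2026), Paper No.~69.

\bibitem{Tao} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.

\end{thebibliography}
\end{document}
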